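\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\BPS}{\mathrm{BPS}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf b}
\newcommand{\sm}{\mathsf m}
\newcommand{\sF}{\mathsf F}
\renewcommand{\d}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Welschinger invariants of blowups of the projective plane and the Toda lattice}
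\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single power series, defined by a Hamilton--Jacobi equation for the Toda lattice, contains the BPS polynomials of all blowups of the plane. Its value at $q=-1$ contains all their Welschinger invariants, with real and conjugate points allowed, and is the Legendre transform of a sum of period integrals. No Gromov--Witten invariants are needed as input. In particular, the conjecture of Arg\"uz and Bousseau, previously proved for at most six blown-up points, holds for any number.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the Welschinger invariants~\cite{We} of $\CP^2_{r,s}$, the plane blown up at $r$ real points and $s$ conjugate pairs, with no restriction on $r$ and $s$.

Horev and Solomon~\cite{HS} showed that these invariants are determined by the open WDVV equations and axioms, finitely many initial values, and the closed Gromov--Witten invariants computed in~\cite{GP}. The equations, due to Solomon, were established by Chen~\cite{Ch}. Chen and Zinger~\cite{CZ} gave another form of the recursion, which also takes the closed invariants as input.

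Arg\"uz and Bousseau~\cite{AB} proposed that the real and the closed invariants are two values of one function. From the higher genus Gromov--Witten theory of a surface $S$ they defined Laurent polynomials $\BPS_\beta(q)$, whose value at $q=1$ counts complex rational curves. For $S=\CP^2_{n,0}$ they conjectured that the value at $q=-1$ is the Welschinger invariant $W_\beta$ with only real point constraints. They proved this for $n\le6$ and noted that their method extends to $n=7,8$. We prove the whole conjecture.

\begin{thm}\label{thm:AB}
For every $n\ge0$ and every $\beta\in H_2(\CP^2_{n,0})$ with $c_1(\beta)\ge1$, we have $\BPS_\beta(-1)=W_\beta$.
\end{thm}

The proof computes both sides. Put $\hbar=q^{1/2}-q^{-1/2}$ and $[k]=(q^{k/2}-q^{-k/2})/\hbar$. Let $yx=qxy$, and consider the Toda Lax operator
\[
L=y+v(x)+Pe^{\varphi(q^{-1/2}x)}y^{-1},\qquad v=\sum_{j\ne0}v_jx^j,\quad \varphi=\sum_{j\ne0}\varphi_jx^j .
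\]
Write $\CT$ for the constant term in $x$ and $y$. Define functions $h_k$ of $v,\varphi$ by
\[
\CT L^j=\CT\mu^j\quad(j\ge1),\qquad \mu=y+\sum_{k\ge1}h_ky^{-k}.
\]
Let $Z$ be the power series in $t_1,t_2,\dots$ and the $v_j,\varphi_j$ with $j>0$ that satisfies
\begin{equation}\label{eq:HJ}
Z|_{t=0}=Q\varphi_1,\qquad \frac{\d Z}{\d t_k}=h_k\ \text{ evaluated at }\ v_{-j}=[j]\frac{\d Z}{\d\varphi_j},\ \ \varphi_{-j}=[j]\frac{\d Z}{\d v_j}.
\end{equation}
Set $v_1=1$ and all other $v_j,\varphi_j$ to zero. We call the result $\Omega_q$, and regard it as a series in $Q,P$ and variables $p_k$ given by
\begin{equation}\label{eq:t}
t_k=\frac{(-1)^{k-1}}{k[k]}\,p_k .
\end{equation}

\begin{thm}\label{thm:main}
The series $\Omega_q$ is regular at $q=-1$. In $\Omega_{-1}$ substitute
\[
p_j=\delta_{j,1}u-2\delta_{j,2}u'+\sum_{i=0}^r\xi_i^j+\bigl(1+(-1)^j\bigr)\sum_{i=1}^s(-\chi_i)^{j/2}.
\]
Then for $d\ge1$ the coefficient of
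\[
(QP\xi_0)^d\,\xi_1^{m_1}\cdots\xi_r^{m_r}\,\chi_1^{m'_1}\cdots\chi_s^{m'_s}\,\frac{u^k}{k!}\frac{u'^{\,l}}{l!}
\]
is the Welschinger invariant of $\CP^2_{r,s}$ for curves of degree $d$, with multiplicities $m_i$ at the real blown-up points and $m'_i$ at the conjugate pairs, through $k$ real points and $l$ conjugate pairs.
\end{thm}

Thus one recursion, with the single initial term $Q\varphi_1$, serves for all $r$ and $s$. Section~\ref{sec:deg} shows that $\Omega_q$ generates the BPS polynomials. Section~\ref{sec:limit} computes $\Omega_{-1}$ in closed form from the $q=1$ theory (Theorem~\ref{thm:period}). Section~\ref{sec:wdvv} checks that this closed form satisfies the open WDVV equations, and Section~\ref{sec:proof} concludes. Examples are given in Section~\ref{sec:ex}.

For del Pezzo surfaces, formulas that avoid the closed invariants were found by Itenberg, Kharlamov and Shustin~\cite{IKS} and by Brugall\'e~\cite{Br1}. Brugall\'e~\cite{Br2} also reduced the invariants of all real rational surfaces to those considered here. Parker~\cite{Pa} gave a tropical recursion for the closed invariants of all blowups.

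Several of our tools have earlier sources. Hamilton--Jacobi equations for curve counts come from symplectic field theory~\cite{EGH}. For the variable $t_1$ alone, \eqref{eq:HJ} encodes refined floor diagrams~\cite{BG,Bo}. Lemma~\ref{lem:desc} is a form of the relation between the double ramification hierarchy of $\CP^1$ and the Toda hierarchy~\cite{BR}. Trading a blowup for local constraints follows~\cite{HLR,MS}, and the coefficient in~\eqref{eq:t} is familiar from~\cite{Bo2}. The use of the centre at a root of unity is modelled on the quantum Frobenius map~\cite{FG} and on the matrix factorization mirror to $\mathbb{RP}^2$~\cite{AC}. For the link between open WDVV equations and superpotentials, see~\cite{Al}.

\section{Potentials and the open WDVV equations}

Let $M_n$ be $\CP^1\times\CP^1$, with the product real structure, blown up at $n$ general real points. For $n\ge1$ this is $\CP^2_{n+1,0}$. Let $F$ and $B$ be the fibre classes of the first and second projections. For $\beta=aB+bF-\sum m_iE_i$ put
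\[
z^\beta=Q^aP^b\xi^m,\qquad \ell=\ell(\beta)=c_1(\beta)-1=2a+2b-|m|-1 .
\]
With $q^{1/2}=e^{\ii\gamma/2}$ and $\sigma=\sin(\gamma/2)/(\gamma/2)$, the definition in~\cite{AB} reads
\[
\BPS_\beta(q)=\sigma^{1-\ell}\sum_{g\ge0}\gamma^{2g}\int_{[\Mbar_{g,\ell}(M_n,\beta)]^{\rm vir}}(-1)^g\lambda_g\prod_{i=1}^\ell ev_i^*(\pt).
\]
The genus zero invariant is $N_\beta=\BPS_\beta(1)$. We shall compare the potentials
\[
\cB_q=\sum_{\ell(\beta)\ge0}\BPS_\beta(q)\,z^\beta\frac{u^\ell}{\ell!},\qquad \cW=\sum_{\ell(\beta)\ge0}W_\beta\, z^\beta\frac{u^\ell}{\ell!}.
\]

For a class $H$, let $\d_H$ be the derivation $\d_Hz^\beta=(H\cdot\beta)z^\beta$. We also write derivatives as subscripts. For $H\in\{F,E_1,\dots,E_n\}$ define a derivation and a function,
\[
\sA=\sum_{c_1(\beta)=1}(F\cdot\beta)(H\cdot\beta)N_\beta z^{2\beta}\d_\beta,\qquad
\sB=\sum_{c_1(\beta)=2}(F\cdot\beta)(H\cdot\beta)N_\beta z^{2\beta}.
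\]

\begin{prop}[Solomon, Chen]\label{prop:wdvv}
For each such $H$,
\begin{equation}\label{eq:wdvv}
\cW_{FH}\cW_{uu}-\cW_{Fu}\cW_{Hu}=\sA\cW_u-\sB .
\end{equation}
\end{prop}

This is the case $l=1$ of relation (SWDVV1) in \cite[Theorem~1]{CZ}. The left side of that relation vanishes because $F\cdot H=0$.

\section{The Toda lattice}

Let $D=x\d_x$ and $[D]x^j=[j]x^j$. For a functional $K$ with variational derivatives $K_v,K_\varphi$, the Poisson bracket is defined by
\[
\{K,v\}=[D]K_\varphi,\qquad\{K,\varphi\}=[D]K_v .
\]
Put $I_j=\frac1j\CT L^j$, and let a subscript $+$ select the non-negative powers of $y$. Comparing coefficients of $y^0$ and $y^{-1}$ gives the usual Lax equation
\begin{equation}\label{eq:lax}
\{I_j,L\}=\hbar^{-1}[(L^{j-1})_+,L].
\end{equation}
Since $\CT$ is a trace, the $I_j$ Poisson commute. If $I_j$ has degree $j$, then $h_k$ is a homogeneous polynomial $I_{k+1}+\cdots$ of degree $k+1$ in $I_2,I_3,\dots$.

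Let $\Phi_k(\mu)=\sum_j\Phi_{k,j}\mu^j$ be the polynomial in $\mu$ equal to $y^k+O(y^{-1})$. Differentiating $jI_j=\CT\mu^j$ gives $dh_k=\sum_j\Phi_{k,j}\,dI_{j+1}$. Hence
\begin{equation}\label{eq:laxh}
\{h_k,L\}=\hbar^{-1}[\Phi_k(L)_+,L].
\end{equation}

\begin{lem}\label{lem:bvp}
Equations~\eqref{eq:HJ} have a unique solution. There is a unique pair of operators $L^\pm$, with fields $v,\varphi$ in $\Q[q^{\pm1/2},Q,P,x^{\pm1}][[t]]$, such that the time one flow of $\sum t_kh_k$ takes $L^-$ to $L^+$ and
\[
L^-:\ v-x,\ \varphi\in O(x^{-1}),\qquad\quad L^+:\ v-Q/x,\ \varphi\in O(x).
\]
Moreover $\d\Omega_q/\d t_k=h_k(L^-)=h_k(L^+)$.
\end{lem}

\begin{proof}
Hamilton--Jacobi equations with commuting Hamiltonians are compatible. By the method of characteristics, the Lagrangian defined by the substitution in~\eqref{eq:HJ} is the image of the one at $t=0$ under the time $-1$ flow. Take for $L^-$ its point with $v_1=1$ and all other positive modes zero. For uniqueness, note that $v=x+Q/x$ and $\varphi=0$ at $t=0$. In each order in $t$, the flow equation then determines the negative modes of $L^-$ and the positive modes of $L^+$ from lower orders.
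\end{proof}

\begin{lem}\label{lem:low}
Put $f(s)=\exp\sum_k[k]t_ks^k$. Then
\[
\Omega_q=Pt_1+Q\,\frac{f(\sqrt P)-f(-\sqrt P)}{2\sqrt P}+O(Q^2).
\]
\end{lem}

\begin{proof}
Give $v_j,\varphi_j$ weight $j$. The coefficient of $Q^a$ in $Z$ has weight $a$. Modulo $Q$ the negative modes vanish, so $h_k$ takes its value $P\delta_{k,1}$ on $L_0=y+P/y$.

The coefficient of $Q$ is linear in $v_1,\varphi_1$. By~\eqref{eq:HJ} it is the pullback of $\varphi_1$ under the flow linearized at $L_0$. Write $L=L_0+x\,l(y)+\cdots$. Since $\Phi_k(L_0)_+=y^k$, equation~\eqref{eq:laxh} gives $\hbar\dot l\equiv(q^k-1)y^kl$ modulo $L_0(qy)-L_0(y)$. Evaluating at the roots $y=\pm\sqrt{P/q}$ shows that $v_1\pm\sqrt P\varphi_1$ is an eigenfunction with eigenvalue $[k](\pm\sqrt P)^k$.
\end{proof}

\section{Application of the degeneration formula}\label{sec:deg}

Let $S$ be a smooth projective surface and $\Delta\subset S$ a disjoint union of smooth rational curves. The \emph{potential} of $(S,\Delta)$ is the generating function of its connected relative invariants in non-zero classes, with the insertion $(-1)^g\lambda_g$ and weight $\gamma^{2g}$. A contact point is \emph{free} if its insertion is $1$, and \emph{fixed} if it is a point of $\Delta$. Without interior insertions, the dimension constraint says that the number of free contacts is
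\begin{equation}\label{eq:dim}
1-(c_1(S)-\Delta)\cdot\beta .
\end{equation}
An insertion $\tau_k(\pt)$ raises this number by $k+1$.

The class $\lambda_g$ is multiplicative on curves of compact type and vanishes on the other nodal curves. So the degeneration formula~\cite{Li} is a sum over trees; see \cite[\S3]{Bo}. An edge joins a free and a fixed contact of the same order $j$, and has weight $j$. Since $\lambda_g^2=0$ for $g>0$, curves confined to a fibre with trivial normal bundle contribute only in genus zero.

\subsection{Blowups as local insertions}

Let $S_n$ be the blowup of $S$ at $n$ points off $\Delta$. Weight the class $\beta-\sum m_iE_i$ by $\xi^m$, and omit the classes $E_i$ themselves. Put $\pi_k=\sum_i\xi_i^k$.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item The potential of $(S_n,\Delta)$, with any point insertions, is a symmetric power series in the $\xi_i$ and restricts at $\xi_n=0$ to that of $(S_{n-1},\Delta)$. It is therefore a series in the $\pi_k$, independent of $n$.
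\item There are series $r_2,r_3,\dots$ attached to $(S,\Delta)$, with $r_j$ assigned degree $j$, such that each of the following is a homogeneous polynomial of degree $k+1$ in the $r_j$ over $\Q[[\gamma]]$: the derivative $\d/\d\pi_k$ at $\pi=0$ of the potential without insertions, and the potential of $(S,\Delta)$ with one insertion $\tau_{k-1}(\pt)$.
\end{enumerate}
\end{lem}

\begin{proof}
Degenerate $S$ to $\tilde S\cup_E\CP^2$, where $\tilde S$ is the blowup at one point, and move the $n$ points into $\CP^2$. By~\eqref{eq:dim}, a vertex on that side, of degree $d$ and multiplicities $m$, has $1+|m|-2d$ free contacts. If $d\ge1$, this forces $|m|\ge1$. If $d=0$, the vertex is isolated and its class is some $E_i$. The cases $n=0,1$ now show that a single blowup produces no negative power of $\xi$ and leaves the constant term unchanged. Iterating, and using deformation invariance for the symmetry, gives (1).

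For (2), let $r_{2j}$ and $r_{2j+1}$ be the potentials of $(\tilde S,\Delta+E)$ with exactly one contact on $E$, of order $j$, which is respectively free or fixed. The potential of the $\CP^2$ side vanishes at $\pi=0$. So the term linear in $\pi_k$ comes from trees with a single vertex on that side, with $|m|=k$. It is a polynomial in the $r_j$ of degree $2d+(1+k-2d)=k+1$. The same count applies when $\tau_{k-1}(\pt)$ is placed in $\CP^2$.
\end{proof}

\subsection{The tube}

The \emph{tube} is $\CP^1\times\CP^1$ relative to two fibres $F_0,F_\infty$. Record a free or fixed contact of order $j$ by $v_j$ or $\phi_j$ on $F_0$, and by $v_{-j}$ or $\phi_{-j}$ on $F_\infty$. Weight the class $aB+bF$ by $P^b$, and put
\[
\varphi_j=\frac{\sin(j\gamma/2)}{j\gamma/2}\,\phi_j=\sigma\frac{[j]}{j}\,\phi_j .
\]
Without insertions, \eqref{eq:dim} forces $b=0$ and one free contact. Such a curve lies in a section, so it has at most one fixed contact. The potential is therefore $\sum_{j>0}(v_j\phi_{-j}+\phi_jv_{-j})/j$, and these \emph{cylinders} act as the identity under gluing. Likewise, relative to a single fibre only the class $B$ with one fixed contact contributes, and its invariant is $1$.

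\begin{lem}\label{lem:desc}
The potential $T_k$ of the tube with one insertion $\tau_k(\pt)$ equals $\CT L^{k+2}/(k+2)!$.
\end{lem}

\begin{proof}
For $k=0$ the claim is $T_0=\frac12\CT v^2+P\CT e^{\varphi}$, which is Bousseau's calculation of the vertex contributions \cite[\S\S3--4]{Bo}. Degenerating a tube with two insertions, in both orders, gives $\{T_0,T_k\}=0$. Hence $K=T_k-\CT L^{k+2}/(k+2)!$ commutes with $I_2$. At $P=0$ only genus zero and free contacts contribute to $T_k$, and $\int_{\Mbar_{0,k+3}}\psi^k=1$. So $K$ vanishes at $P=0$.

Next, $K$ is a local functional. The point constraint rigidifies the rubber \cite[Lemma~2]{MP}, so the coefficients of $T_k$ are integrals against the double ramification cycle on the space of degree $b$ stable maps to the fibre $\CP^1$. The $\psi$ class is pulled back from that space. Indeed, stabilization cannot contract the component with the interior marking, because every branch that moves along the first factor leads to a contact point. In the formula of \cite{JPPZ} for this cycle, only trees survive multiplication by $\lambda_g$. The result is a homogeneous polynomial of degree $2g$ in the signed contact orders.

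Use this polynomial to extend $T_k$ to fields with zero modes $v_0,\phi_0$. The coefficient of $P^b\gamma^{2g}$ is then the constant term of a polynomial in $v$ and the derivatives of $v,\phi$, with coefficients power series in $\phi$. By the divisor equation, $\d/\d\phi_0$ multiplies it by $b$. Both properties are evident for $\CT L^{k+2}$. The relation $\{I_2,K\}=0$ persists by polynomiality.

Suppose $K\ne0$. Let $K'$ be its first non-zero coefficient, with $b\ge1$ minimal and then $g$ minimal. It is invariant under the flow $\dot\phi=Dv$, $\dot v=0$, and hence so is its variational derivative $K'_\phi=e^{b\phi}f$. Here $f$ is a polynomial in $v$ and the derivatives of $v,\phi$. The time derivative of $K'_\phi$ is $e^{b\phi}(bf\,Dv+\cdots)$, where the omitted terms have lower degree in the derivatives of $\phi$. So $f=0$. Then $bK'=\CT K'_\phi=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:hk}
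Let $H_k$ be $\sigma$ times the derivative $\d/\d\pi_k$ at $\pi=0$ of the potential of the blown-up tube. Then $H_k=\kappa_kh_k$ for some $\kappa_k\in\Q((\gamma))$.
\end{lem}

\begin{proof}
At $P=0$ we have $\CT L^j=\CT v^j$. Therefore
\begin{equation}\label{eq:test}
h_j=s^jv_{-j}\qquad\text{when}\quad P=0,\quad v=sx+\sum_{j\ge1}v_{-j}x^{-j}.
\end{equation}
In particular $I_2,I_3,\dots$ are algebraically independent. By Lemmas~\ref{lem:local} and~\ref{lem:desc}, $I_j$ is a homogeneous polynomial of degree $j$ in $r_2,\dots,r_j$. Independence shows inductively that the coefficient of $r_j$ is non-zero. So the $r_j$ are polynomials in the $I_j$ over $\Q((\gamma))$, and $H_k$ is a combination of monomials $h_{j_1}\cdots h_{j_e}$ with $\sum j_i+e=k+1$.

A connected curve of class $aB-\sum m_iE_i$ lies in one fibre of the second projection, and this fibre contains at most one blown-up point. Hence $a\ge|m|$. So $H_k$, evaluated as in~\eqref{eq:test}, is divisible by $s^k$. This leaves only $e=1$.
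\end{proof}

\subsection{The BPS potential}

\begin{thm}\label{thm:bps}
With $p_k=\delta_{k,1}u+\sum_i\xi_i^k$, we have
\[
\cB_q=\sum_i\xi_i^{-1}+\Omega_q .
\]
At $q=1$ and $u=0$, the genus zero descendants of $M_n$ are given by
\begin{equation}\label{eq:J}
\sum_\beta\langle\tau_k(\pt)\rangle_{0,\beta}\,z^\beta=\frac{\CT (L^\pm)^{k+2}}{(k+2)!}.
\end{equation}
\end{thm}

\begin{proof}
Let $Z'$ be $\sigma$ times the potential of $M_n$ relative to a fibre, without the classes $E_i$. Weight classes by $z^\beta$ and $\ell$ point insertions by $(u/\sigma)^\ell/\ell!$. At $u=\pi=0$ we have $Z'=\sigma Q\phi_1=Q\varphi_1$.

Split off a tube that contains one more point, or some further blowups. To first order, the trees have one vertex in the tube that is not a cylinder. Its edges substitute $j\,\d(Z'/\sigma)/\d\phi_j$ for $v_{-j}$ and $j\,\d(Z'/\sigma)/\d v_j$ for $\phi_{-j}$. This is the substitution in~\eqref{eq:HJ}. By Lemmas~\ref{lem:desc} and~\ref{lem:hk}, $\d_uZ'=h_1$ and $\d Z'/\d\pi_k=\kappa_kh_k$. Hence $Z'$ is $Z$ evaluated at $t_k=\delta_{k,1}u+\kappa_k\pi_k$.

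Gluing a copy of $\CP^1\times\CP^1$ along the fibre sets $v_1=1$ and the other variables to zero. It produces $\cB_q$ without the classes $E_i$. Placing $\tau_k(\pt)$ in the tube gives~\eqref{eq:J} in the same way.

It remains to find $\kappa_k$. Take $n=1$. Lemma~\ref{lem:local}, applied to the exceptional curve $F-E_1$, shows that the coefficient of $Q$ in $\cB_q$ has degree at most one in $\xi_1$. By Lemma~\ref{lem:low} this means $\exp\sum[k]\kappa_ks^k=1+\kappa_1s$. The same lemma gives $\kappa_1=\BPS_{B+F-E_1}$. This is the class of a line, so $\kappa_1=1$ by \cite[Theorem~A]{AB}. Thus $\kappa_k=(-1)^{k-1}/(k[k])$. Finally, all exceptional curves have the same invariant, so $\BPS_{E_i}=\BPS_{F-E_1}=\kappa_1=1$.
\end{proof}

\section{\texorpdfstring{The limit $q=-1$}{The limit q=-1}}\label{sec:limit}

Put $X=x^2$ and $Y=y^2$. Take $L^+$ at $q=1$ and replace $x,y,Q,P,p_k$ by $X,Y,Q^2,P^2,p_{2k}$. Call the resulting commutative series $\cL$. At $p=0$ it is
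\[
\cL_0=X+Q^2/X+Y+P^2/Y .
\]
Let $\sm(Y)$ be the series $\mu$ attached to $\cL$. For odd $k$, define polynomials $g_k(\lambda)$ by
\[
\sqrt{\sm(y^2)+2\lambda}=y+\sum_{k\text{ odd}}g_k(\lambda)y^{-k}.
\]
Thus $g_1=\lambda$. For $Q,P>0$ and $\lambda$ slightly larger than $Q+P$, put
\[
\cA(\lambda)=\frac1{2\pi}\iint\bigl(\cL(-Qe^{s_1},-Pe^{s_2})+2\lambda\bigr)_{>0}^{1/2}\,ds_1\,ds_2 .
\]
Here $(\cdot)_{>0}$ is the positive part. At $p=0$ the integrand is supported in a small disc, and we expand it in $p$ as a distribution. Write $\zeta^2=\lambda-Q-P$ and $\K=\C(\sqrt Q,\sqrt P)$. Then $\cA\in\K((\zeta))[[p_2,p_4,\dots]]$ is odd in $\zeta$, and $\d_\lambda\cA=\sqrt{2/(QP)}\,\zeta+O(\zeta^3)$ at $p=0$.

\begin{thm}\label{thm:period}
The series $\Omega_q$ is regular at $q=-1$. Let $\lambda=\d\Omega_{-1}/\d p_1$, and let $t_k=(-1)^{(k-1)/2}p_k/k$ for odd $k$. Then in $\K((p_1))[[p_2,p_3,\dots]]$, with the branch $\zeta=\sqrt{QP/2}\,p_1+\cdots$,
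\begin{equation}\label{eq:period}
\sum_{k\text{ odd}}t_k\,\d_\lambda g_k=\d_\lambda\cA,\qquad\quad \Omega_{-1}=\sum_{k\text{ odd}}t_kg_k-\cA .
\end{equation}
\end{thm}

The first equation determines $\lambda$, and the second then gives $\Omega_{-1}$.

\subsection{The square of the Lax operator}

Let $q^{1/2}\to\ii$ and put $\eps=[2]$. Then $\hbar\to2\ii$ and $[2l]=(-1)^{l-1}l\eps+O(\eps^2)$. Write
\[
v=\alpha+\eps\rho,\qquad\varphi(q^{-1/2}x)=\theta+\eta,
\]
with $\alpha,\theta$ odd and $\rho,\eta$ even in $x$. In these variables the bracket is regular. At $\eps=0$ the flow of $K$ is
\begin{equation}\label{eq:br}
\dot\alpha=\ii K_\theta,\qquad\dot\theta=-\ii K_\alpha,\qquad\dot\rho=-X\d_XK_\eta,\qquad\dot\eta=-X\d_XK_\rho .
\end{equation}
At $\eps=0$ we also have $yx=-xy$, and
\[
L^2=Y+V+P^2e^{2\eta}/Y,\qquad V=\alpha^2+2Pe^\eta\cosh\theta .
\]
This element is central. Put $\lambda=h_1=\frac12\CT V$.

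\begin{lem}\label{lem:frob}
The fields $\alpha,\theta,\rho,\eta$ of $L^\pm$ and the series $\Omega_q$ are regular at $\eps=0$. There, $(L^+)^2=\cL+2\lambda$, and $\d\Omega_{-1}/\d t_k=g_k(\lambda)$ for odd $k$.
\end{lem}

\begin{proof}
At $\eps=0$, the product of $L$ with a central element has no constant term. So $I_{2l+1}=\eps\tilde I_{2l+1}+O(\eps^2)$, and by homogeneity $h_{2l}=\eps\tilde h_{2l}+O(\eps^2)$. Hence $\sum t_kh_k$ is regular for fixed $p$. Regularity of $L^\pm$ and $\Omega_q$ follows from the recursion in Lemma~\ref{lem:bvp}.

If $f,g$ are regular and central modulo $\eps$, then
\[
\hbar^{-1}[f,g]=-2\eps[f,g]_0+O(\eps^2),\qquad[f,g]_0=Y\d_Yf\,X\d_Xg-X\d_Xf\,Y\d_Yg .
\]
This is checked on monomials. The bracket $[\ ,\ ]_0$ is the one that replaces $\hbar^{-1}[\ ,\ ]$ at $q=1$. By~\eqref{eq:lax},
\begin{equation}\label{eq:cl}
\{\tilde I_{2l+1},L^2\}=-2\,[((L^2)^l)_+,L^2]_0 .
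\end{equation}

At $\eps=0$ the series $\mu$ is odd, and $\mu^2-2\lambda$ is the series attached to the commutative symbol $L^2-2\lambda$. Let $\Phi^0_l$ be the polynomials attached to that symbol. Then $\Phi_{2l}(L)=\Phi^0_l(L^2-2\lambda)$. Moreover
\[
-2\eps\,t_{2l}\longrightarrow(-1)^{l-1}p_{2l}/l^2 ,
\]
which is the value of $t_l$ at $q=1$ with $p_l$ replaced by $p_{2l}$. By~\eqref{eq:laxh}, the even flows therefore act on $L^2-2\lambda$ as the $q=1$ flows that define $\cL$. The odd flows are inner and fix $L^2$.

The boundary conditions give $V=X+O(1)$ and $\eta=O(X^{-1})$ for $L^-$. They give $V=Q^2/X+O(1)$ and $\eta=O(X)$ for $L^+$. Uniqueness in Lemma~\ref{lem:bvp} yields $(L^+)^2=\cL+2\lambda$. Thus $\mu^2=\sm(y^2)+2\lambda$, and $h_k=g_k(\lambda)$ for odd $k$.
\end{proof}

\subsection{A conjugate variable}

From now on $\eps=0$. The flow of $h_1$ moves $(\alpha,\theta)$ as a pendulum, with vector field
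\[
\mathsf e=-\ii\alpha\,\d_\theta+\ii Pe^\eta\sinh\theta\,\d_\alpha .
\]
Its time function, which satisfies $\mathsf e\tau=1$, is
\[
\tau=\ii\int_0^\theta\frac{ds}{\sqrt{V-2Pe^\eta\cosh s}}=\frac{\ii\theta}{\alpha}+\cdots\in\C[P,\alpha^{\pm1}][[\theta,\eta]].
\]
We work with local functionals whose densities have coefficients in this ring, modulo total derivatives. Along our solution $\alpha=x+Q/x+O(p)$ and $\theta,\eta=O(p)$. So, in each order in $p$, a density is a rational function of $X$ with poles in $\{0,-Q,\infty\}$. We take its constant term at $X=\infty$. Put $\Theta=\CT\tau$.

\begin{lem}\label{lem:theta}
We have $\{h_k,\Theta\}=\d_\lambda g_k$ for odd $k$, and $\{\tilde h_{2l},\Theta\}=0$.
\end{lem}

\begin{proof}
By~\eqref{eq:br} and $\mathsf e\tau=1$, we have $\{\Theta,V\}=-2$ and $\{\Theta,\eta\}=0$. So $\{\Theta,\cdot\}$ acts on functionals of $L^2$ as $-\d_\lambda$. This proves the first claim.

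For the second we show that
\[
R=\{\Theta,\tilde I_{2l+1}\}+2l\,\tilde I_{2l-1}
\]
vanishes. The density of $\tilde I_{2l+1}$ is $\rho$ times the coefficient of $Y^0$ in $(L^2)^l$, plus terms linear in the first derivatives of $\alpha,\theta,\eta$. The terms with $\rho$ cancel in $R$. So $R=\CT\omega$, where $\omega$ is a one-form in the variables $(\alpha,\theta,\eta)$, evaluated on their derivatives.

The Jacobi identity and~\eqref{eq:cl} give $\{R,V\}=0$. By~\eqref{eq:br}, this says $\iota_{\mathsf e}d\omega=0$. Hence $d\omega=f\,dV\wedge d\eta$ with $\mathsf ef=0$. Such an $f$ is determined by its restriction to $\theta=0$, and $\mathsf e$ changes sign under $\theta\mapsto-\theta$. So $f$, and with it $d\omega$, is even in $\theta$.

Now consider the involution $(\theta,\rho)\mapsto(-\theta,-\rho)$. It replaces $L(x,y)$ by $-L(-x,-y)$. It changes the signs of $\tilde I_{2l\pm1}$, of $\Theta$ and of the bracket. So $\omega$ is odd in $\theta$, and therefore $d\omega=0$. A closed form that is odd in $\theta$ is exact, so $R=0$.

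Finally, $\tilde h_{2l}$ is obtained from the polynomial $\Phi^0_l(s-2\lambda)$ by replacing $s^j$ with $\tilde I_{2j+1}$. The derivation $\{\Theta,\cdot\}$ acts on the coefficients as $-\d_\lambda$ and, since $R=0$, on the powers of $s$ as $-2\d_s$. The two contributions cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
By Lemma~\ref{lem:theta},
\[
\Theta(L^+)-\Theta(L^-)=\sum_{k\text{ odd}}t_k\,\d_\lambda g_k .
\]
The boundary conditions show that $\tau(L^-)$ vanishes at $X=\infty$ and that $\tau(L^+)$ vanishes at $X=0$. So the left side is the residue of $\tau(L^+)\,dX/X$ at $X=-Q$.

To compute it, truncate the fields at an arbitrary order in $p$ and take $p$ small. Substitute $w=2(Pe^\eta)^{1/2}\sinh(s/2)$, and let $w_1$ be the value of $w$ at $s=\theta$. The radicand in $\tau$ becomes $E-w^2$, where
\[
E=V-2Pe^\eta=(\alpha+\ii w_1)(\alpha-\ii w_1),
\]
and $ds/dw$ is a power series in $w^2$. Let $\Pi$ be the integral of $ds/\sqrt{E-w^2}$ between the two zeros of the radicand. It is analytic in $E$ and $\eta$. Integrating each term $w^{2j}dw/\sqrt{E-w^2}$ gives
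\[
\tau=\frac{\Pi}{2\pi}\log\frac{\alpha+\ii w_1}{\alpha-\ii w_1}+(\text{holomorphic near }X=-Q).
\]
Let $X_\pm$ be the zero of $\alpha\pm\ii w_1$ near $-Q$. Integrating by parts on a circle around these two zeros, the residue equals
\[
\frac1{2\pi}\int_{X_+}^{X_-}\Pi\,\frac{dX}{X}.
\]
Up to sign this depends only on $V$ and $\eta$, and its square is analytic in them. At $Y=-Pe^{\eta+s}$, the radicand equals $(L^+)^2=\cL+2\lambda$. So for real data Fubini's theorem identifies the integral with $\pm\d_\lambda\cA$. Comparing leading terms in $p_1$ fixes the sign. This proves the first equation of~\eqref{eq:period}.

By that equation and Lemma~\ref{lem:frob}, both sides of the second equation have derivative $g_k$ with respect to each odd $t_k$. When $t_3=t_5=\dots=0$, both are odd in $t_1$. For $\Omega_{-1}$ this follows from Theorem~\ref{thm:bps}, since $\ell+|m|$ is odd. For the right side it follows because $\lambda$ is then even and $\zeta$ is odd. So the two sides are equal.
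\end{proof}

\section{Verification of the open WDVV equations}\label{sec:wdvv}

Substitute $p_k=\delta_{k,1}u+\sum_j\xi_j^k$, and put
\[
\Gamma(y)=y-\sum_{k\text{ odd}}\frac{g_k}{k}y^{-k},\qquad y_j=\ii/\xi_j,\qquad G=-\cA-\ii\sum_{j=1}^n\Gamma(y_j).
\]
Theorems~\ref{thm:bps} and~\ref{thm:period} say that
\[
u=-G_\lambda,\qquad\cB_{-1}=G+u\lambda .
\]
Thus $G$ is the Legendre transform of $\cB=\cB_{-1}$. In particular,
\[
G_{FH}=\cB_{FH}-\frac{\cB_{Fu}\cB_{Hu}}{\cB_{uu}},\qquad\sA G_\lambda=\frac{\sA\cB_u}{\cB_{uu}},\qquad G_{\lambda\lambda}=-\frac1{\cB_{uu}} .
\]
So equation~\eqref{eq:wdvv} for $\cB_{-1}$ is equivalent to the linear equation $\cD G=0$, where
\[
\cD=\d_F\d_H-\sA\d_\lambda-\sB\,\d_\lambda^2 .
\]

By~\eqref{eq:J}, $J=\CT e^{s\cL}$ is the identity component of the small $J$-function of $M_n$, with Novikov variables $z^{2\beta}$. Since $F\cdot H=0$, the quantum product $F\star H$ has no point component. The quantum differential equation \cite[Chapter~10]{CK} therefore reads
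\begin{equation}\label{eq:qde}
J_{FH}=2s\,\sA J+4s^2\sB J,\qquad\text{that is,}\qquad\cD\CT e^{s(\cL+2\lambda)}=0 .
\end{equation}

\begin{lem}\label{lem:A}
$\cD\cA=0$.
\end{lem}

\begin{proof}
Write $\cD e^{s(\cL+2\lambda)}=g\,e^{s(\cL_0+2\lambda)}$. Each coefficient $g_m$ of $g$ as a series in $\xi$ lies in $\K[X^{\pm1},Y^{\pm1},s]$. The corresponding coefficient of $\cD\cA$ is
\begin{equation}\label{eq:gm}
\frac1{2\pi}\iint g_m\,(\cL_0+2\lambda)_{>0}^{1/2}\,ds_1\,ds_2,\qquad\text{with }s=\tfrac12\d_\lambda .
\end{equation}
Call \emph{exact} the sums of elements in the images of $X\d_X+s(X-Q^2/X)$ and $Y\d_Y+s(Y-P^2/Y)$. Both the integral~\eqref{eq:gm} and the functional $\CT(\,\cdot\,e^{s\cL_0})$ vanish on exact elements.

For large $N$, the element $s^Ng_m$ is congruent modulo exact elements to a $\K[s]$-combination of $1,X,Y,XY$. Up to monomial factors, $\CT(\,\cdot\,e^{s\cL_0})$ sends these four elements to the products of modified Bessel functions of orders $0,1$ in the independent variables $2Qs$ and $2Ps$. The ratio of the two Bessel functions is not rational, so the four products are linearly independent over $\K[s]$. By~\eqref{eq:qde}, $\CT(g_me^{s\cL_0})=0$. Hence $s^Ng_m$ is exact, and $\d_\lambda^N$ annihilates~\eqref{eq:gm}. As~\eqref{eq:gm} contains only odd powers of $\zeta$, it vanishes.
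\end{proof}

\begin{lem}\label{lem:G}
$\cD\bigl(\Gamma(y_j)\bigr)=0$ for each $j$.
\end{lem}

\begin{proof}
Write $'=Y\d_Y$, and let $\sF=Y+O(Y^{-1})$ satisfy $\sF'=\sm$. By Lagrange inversion, the Legendre transform $U=\sm\log Y-\sF$, as a function of $\sm$, is
\[
U=\sum_{k\ge0}\frac{\CT\cL^k}{k!}\,(-\d_\sm)^k(\sm\log\sm-\sm).
\]
There is no constant of integration, by homogeneity. So~\eqref{eq:qde} gives $U_{FH}=-2\sA U_\sm+4\sB U_{\sm\sm}$. In terms of derivatives at fixed $Y$, this becomes
\[
\sm_F\sm_H-2\sA\sm-4\sB=\sm'\,\sF_{FH}.
\]
Put $\nu=\sqrt{\sm+2\lambda}=2\Gamma'$. At fixed $y$,
\[
\cD\nu=\frac{\sm_{FH}}{2\nu}-\frac{\sm_F\sm_H-2\sA\sm-4\sB}{4\nu^3}=\Bigl(\frac{\sF_{FH}}{2\nu}\Bigr)'.
\]
Hence $\cD\Gamma=\sF_{FH}/(4\nu)$, since both sides are odd in $y$.

Now set $y=y_j$. We have $\d_\beta\log y_j=\beta\cdot E_j$, which is constant and vanishes for $\beta=F$. The chain rule gives
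\[
4\nu\,\cD\bigl(\Gamma(y_j)\bigr)=\d_F\d_H\bigl(\sF(y_j^2)\bigr)-4\sA\log y_j .
\]
Apply $\d_{E_j}$ to Theorem~\ref{thm:bps} at $q=1$, $u=0$, and then replace $z^\beta$ by $z^{2\beta}$. This gives
\[
\sF(y_j^2)=\sum_{c_1(\beta)=1}(\beta\cdot E_j)N_\beta z^{2\beta}.
\]
By the definition of $\sA$, the two terms on the right of the previous equation cancel.
\end{proof}

The two lemmas give $\cD G=0$, which proves the following.

\begin{prop}\label{prop:B}
The potential $\cB_{-1}$ satisfies~\eqref{eq:wdvv} for $H=F,E_1,\dots,E_n$.
\end{prop}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
We show that $\cB_{-1}=\cW$ for every $M_n$. This covers the plane blown up at two or more points, and the other cases are in~\cite{AB}.

\emph{Initial terms.} Positivity of intersections with $B,F,E_i,F-E_i$ shows, as in \cite[\S5]{HS}, that a class other than $E_i$ and $F-E_i$ with $W_\beta\ne0$ has $a,b\ge0$ and $0\le m_i\le a$. By adjunction, the only such class with $a=0$ is $F$. The classes $E_i$, $F-E_i$, $F$, and those with $a=1$ and $\ell\ge0$ in this range, each have a unique curve through the constraints, and it is embedded. Their invariants are $1$. By Lemma~\ref{lem:low}, the two potentials therefore agree modulo $Q^2$.

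We may set $P=1$, since $b$ is determined by $a,m,\ell$. The coefficients of $Q^0$ and $Q^1$ are
\[
u+\sum_i(\xi_i^{-1}+\xi_i),\qquad S=\tfrac12\Bigl(e^u\prod_i(1+\xi_i)-e^{-u}\prod_i(1-\xi_i)\Bigr).
\]

\emph{Induction step.} Suppose $\cB_{-1}-\cW=Q^aR+O(Q^{a+1})$, with $a\ge2$ and $0\ne R\in\Q[[u,\xi]]$. Subtract the two instances of~\eqref{eq:wdvv} given by Propositions~\ref{prop:wdvv} and~\ref{prop:B}. Since $\sA=O(Q^2)$, the coefficients of $Q^{a+1}$ for $H=F$ and $H=E_i$ give
\begin{gather*}
a^2RS_{uu}+SR_{uu}-2aS_uR_u=0,\\
aR_{E_i}S_{uu}+S_{E_i}R_{uu}-aR_uS_{E_iu}-S_uR_{E_iu}=0 .
\end{gather*}
Let $\xi^mf(u)$ be a non-zero term of $R$ with $|m|$ minimal. Then
\[
(a^2f+f'')\sinh u=2af'\cosh u,\qquad m_i\,(af\sinh u-f'\cosh u)=0 .
\]
If some $m_i\ne0$, the second equation gives $f=c\cosh^au$. The first then gives $a(a-1)c=0$, a contradiction.

If $m=0$, then $f$ is odd. Its lowest exponent satisfies $\ell(\ell-1)=2a\ell$, so $\ell=2a+1$. The class in question is $aB+F$. Exchanging the two rulings turns it into $B+aF$, on which the invariants agree. This is again a contradiction.
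\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regularity is part of Theorem~\ref{thm:period}. By Theorems~\ref{thm:AB} and~\ref{thm:bps}, $\Omega_{-1}$ generates the purely real invariants of $M_n$. We use two formulas of \cite[\S2]{Br2}, the second of which is due to Welschinger.

First, if two real blown-up points are replaced by a conjugate pair, the new invariant of $\beta-mE_1-mE_2$ is
\[
\sum_j(-1)^j\,W_{\beta-(m-j)E_1-(m+j)E_2}.
\]
This is the substitution $\xi_1=-\xi_2=\sqrt{-\chi}$.

Second, replacing two real point constraints by a conjugate pair changes $W_\beta$ to $W_\beta-2W_{\beta-2E}$, where $E$ comes from one more real blowup. The coefficient of $\xi^2$ for that blowup is extracted by $\frac12\d_{p_1}^2+\d_{p_2}$. So $\d_{u'}=-2\d_{p_2}$. Both formulas hold in the presence of other conjugate pairs, and can be iterated.

Finally, blowing up $\CP^2_{r,s}$ at two more real points does not change the invariants of classes with multiplicity zero at those points~\cite{DH}. The result is the quadric blown up at $r+1$ real points and $s$ conjugate pairs. The class of a line becomes $B+F-E_0$, whose monomial is $QP\xi_0$.
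\end{proof}

\section{Example computations}\label{sec:ex}

Put $c=q+q^{-1}$. Equation~\eqref{eq:HJ} shows that the coefficient of $Q^2P^2$ in $\Omega_q$ begins
\[
(c+10)\frac{t_1^7}{7!}+[2](c+8)\,t_2\frac{t_1^5}{5!}+[3](c+7)\,t_3\frac{t_1^4}{4!}+\cdots .
\]
Theorem~\ref{thm:bps} then gives the following values for the classes $2B+2F-mE_1$.
\[
\begin{array}{|c|l|c|c|}
\hline
m&\BPS_\beta(q)&N_\beta&W_\beta\\
\hline
0,\,1&c+10&12&8\\
2&\frac12(c+10)-\frac12(c+8)=1&1&1\\
3&\frac16(c+10)-\frac12(c+8)+\frac13(c+7)=0&0&0\\
\hline
\end{array}
\]
With one conjugate pair of constraints, the invariant of $2B+2F$ is the value of $c+8$ at $q=-1$, namely $6$.

For the quadric itself, Theorem~\ref{thm:period} says that $\lambda=\cW_u$ is the inverse function of
\[
u=\frac1{2\pi}\iint\bigl(2\lambda-2Q\cosh s_1-2P\cosh s_2\bigr)^{-1/2}\,ds_1\,ds_2,
\]
where the integral is over the region in which the bracket is positive. Inverting gives
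\[
\lambda=Q+P+QP\frac{u^2}{2!}+(Q^2P+QP^2)\frac{u^4}{4!}+(Q^3P+8Q^2P^2+QP^3)\frac{u^6}{6!}+\cdots,
\]
in agreement with the table.

\end{document}
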